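\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Up}{\Upsilon}

\begin{document}
\title{\bf A Short Proof of Global Existence and the Relaxation Limit for a Hydrodynamic Model of Semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.-G. Lu constructed global entropy solutions of the Euler--Poisson model for semiconductors on the line as limits of viscosity-flux approximations. We give a simpler proof of this theorem and of the two results that accompany it. First, all pointwise estimates come from one scalar maximum principle, applied to the larger of two Riemann invariants. Second, one exact entropy identity gives the $H^{-1}$ compactness for every adiabatic exponent $\gamma\ge1$, with no relation between the two approximation parameters. Third, the time-independent bound follows from a single computation, valid for all increasing convex pressures. Finally, the relaxation limit is obtained without the div-curl lemma, and the current converges strongly. We also correct the far-field assertion in the original existence theorem.
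\end{abstract}

\noindent Key Words: Euler--Poisson system; Vanishing viscosity; Flux approximation; Maximum principle; Entropy solution; Drift-diffusion limit

\section{Introduction}

This paper concerns the Cauchy problem for the hydrodynamic model of semiconductors
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[3pt]
(\rho u)_t+(\rho u^2+P(\rho))_x=\rho E-a(x)\rho u/\tau,\\[3pt]
E_x=\rho-b(x)
\end{array}\right.
\end{equation}
for $x\in\RR$, $t>0$, with the conditions
\begin{gather}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho_0\ge0,\qquad \lim_{|x|\to\infty}(\rho_0,u_0)=(0,0),\label{data}\\
\lim_{x\to-\infty}E(x,t)=E_-.\label{field}
\end{gather}
The unknowns are the electron density $\rho$, the velocity $u$ and the electric field $E$, and we write $m=\rho u$. The damping coefficient $a$, the doping profile $b$ and the relaxation time $\tau>0$ are given. We always assume that
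\[
\rho_0\in L^1\cap L^\infty,\quad u_0\in L^\infty,\quad b\in L^1,\quad a\in C(\RR),\quad 0\le a\le a_1,
\]
and that $P\in C^2(0,\infty)$, $P'>0$, $P''\ge0$, with the normalization $P(0+)=0$. The main examples are $P=\rho^\gamma/\gamma$, $\gamma\ge1$.

Subsonic steady states of \eqref{EP} were studied in \cite{DM}. Global weak solutions were constructed by difference schemes or the Glimm scheme in \cite{Zh,MN1,PRV,HLY}, and by artificial viscosity on a bounded interval in \cite{HLYY}. The $L^\infty$ theory rests on the compactness theorems \cite{Di,DCL,LPT,LPS,HW} for the homogeneous system
\begin{equation}\label{Euler}
\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+P(\rho))_x=0.
\end{equation}

On the whole line, a viscous density with a positive lower bound has infinite mass and so generates an unbounded field. Lu \cite{Lu} dealt with this by using his flux approximation \cite{Lu07}:
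\begin{equation}\label{app}
\left\{\begin{array}{l}
\rho_t+((\rho-2\delta)u)_x=\e\rho_{xx},\\[3pt]
m_t+((\rho-\delta)u^2+P_1(\rho))_x=\e m_{xx}+\rho S,\qquad S=\chi\,(E-au/\tau),\\[3pt]
E_x=\rho-2\delta-b,\qquad E(-\infty,t)=E_-,\\[3pt]
(\rho,u)|_{t=0}=(\rho_0+2\delta,u_0)*G^\e.
\end{array}\right.
\end{equation}
Here $P_1(\rho)=\int_{2\delta}^\rho(1-2\delta/z)P'(z)\,dz$ and $G^\e$ is a standard mollifier. The theorems of \cite{Lu} are stated for $\chi=1$, and the variant $\chi=1-2\delta/\rho$ appears in Section 4 of that paper. We put
\[
n=\rho-2\delta,\qquad V=\int_{-\infty}^xn\,dx,\qquad\mbox{so that}\quad E=E_-+V-\int_{-\infty}^xb\,dx,
\]
and
\begin{gather*}
E_+=E_-+\int_\RR(\rho_0-b)\,dx,\qquad E_*=|E_-|+\|\rho_0\|_1+\|b\|_1,\\
R(\rho)=\int_1^\rho\frac{\sqrt{P'(z)}}{z}\,dz,\qquad
\Sigma_M=\{(\rho,u):\rho>0,\ R(\rho)+|u|\le M\}.
\end{gather*}
The Riemann invariants are $R\pm u$. Since $P'$ is positive and nondecreasing,
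\begin{equation}\label{Sigma}
\rho\le C_M,\qquad |u|\le C_M(1+|\ln\rho|)\qquad\mbox{on }\Sigma_M.
\end{equation}

Our first aim is a short and complete proof of the main theorem of \cite{Lu}.

\begin{theorem}\label{T1}
Let $\chi=1$ or $\chi=1-2\delta/\rho$.

{\rm(i)} For all $\e,\delta,\tau>0$, problem \eqref{app} has a global solution, with $\rho,m$ of class $C^{2,1}$ for $t>0$. It satisfies
\begin{gather}
\rho\ge2\delta,\qquad\int_\RR(\rho-2\delta)\,dx=\|\rho_0\|_1,\qquad|E|\le E_*,\label{mass}\\
R(\rho)+|u|\le M_0+E_*t,\qquad M_0=R(\|\rho_0\|_\infty+2\delta)+\|u_0\|_\infty.\label{bound}
\end{gather}
In particular, for $\delta\le1$ and $t\le T$, the functions $\rho$ and $|m|$ are bounded by a constant $M(T)$ independent of $\e,\delta,\tau$. So is $|u|$ if $R(0+)>-\infty$.

{\rm(ii)} For each $t$, $(\rho,\rho_x)\to(2\delta,0)$ as $|x|\to\infty$. If $\chi=1-2\delta/\rho$, then also $(u,m_x)\to(0,0)$ for each $t$. If $\chi=1$, the latter holds if and only if $E_-=E_+=0$.

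{\rm(iii)} Let $P=\rho^\gamma/\gamma$ with $\gamma\ge1$, and fix $\tau$. Every sequence $(\e,\delta)\to(0,0)$ has a subsequence along which $(\rho,m)$ converges almost everywhere and $E$ converges locally uniformly. The limit is a weak entropy solution of \eqref{EP}--\eqref{field}.
\end{theorem}

An entropy of \eqref{Euler} is a $C^2$ solution $\eta(\rho,u)$ of $\eta_{\rho\rho}=(R')^2\eta_{uu}$ in $\{\rho>0\}$, and convexity refers to the variables $(\rho,m)$. As usual when vacuum is allowed, we use entropies that vanish there. We call $\eta$ \emph{weak} if
\begin{equation}\label{weak}
|\eta|+\rho|\eta_\rho|+|\eta_u|\le C_M\sqrt\rho\qquad\mbox{on each }\Sigma_M.
\end{equation}
This class contains the mechanical energy and the standard weak entropies \eqref{families} for all $\gamma\ge1$. The flux $q$ is normalized to vanish at vacuum.

\begin{define}
A triple $(\rho,m,E)$, bounded on each strip $\RR\times[0,T]$, is a \emph{weak entropy solution} if it satisfies \eqref{EP} in the weak sense with initial values $(\rho_0,\rho_0u_0)$, satisfies \eqref{field}, and obeys
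\begin{equation}\label{ineq}
\eta_t+q_x\le(E-au/\tau)\,\eta_u
\end{equation}
in distributions for every convex weak entropy. Here $\eta_u=\rho\eta_m$, and $m$, $\rho u^2$, $\eta$, $q$, $\eta_u$, $u\eta_u$ are zero where $\rho=0$.
\end{define}

The relaxation limit concerns the rescaled functions
\[
(N^\tau,J^\tau,\Up^\tau)(x,s)=(\rho,\,m/\tau,\,E)(x,s/\tau)
\]
and the drift-diffusion system
\begin{equation}\label{DD}
N_s+J_x=0,\qquad P(N)_x=N\Up-aJ,\qquad\Up_x=N-b.
\end{equation}
Marcati and Natalini \cite{MN2} justified this limit under the assumption of a bound independent of $t$ and $\tau$. The isothermal case is treated in \cite{JR} for $BV$ data and in \cite{XKLZ} without that restriction. The second and third theorems of \cite{Lu} provide such a bound for \eqref{app} and pass to the limit. We prove them in the following form.

\begin{theorem}\label{T2}
Let $\chi=1$, $a\in C^1$ and $a\ge a_0>0$. Suppose that
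\[
g(x)=\frac1{a(x)}\qquad\mbox{and}\qquad h(x)=\frac1{a(x)}\Big(E_--\int_{-\infty}^xb\,dx\Big)
\]
are nondecreasing. There are $\e_0,M>0$, independent of $\e,\delta,\tau$, such that $R(\rho)+|u|\le M$ on $\RR\times[0,\infty)$ whenever
\begin{equation}\label{range}
\delta\le1,\qquad\tau\le1,\qquad\e\le\e_0\max\Big\{\tau,\ \frac1{1+\sup|a'|}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\chi=1$ and $a\ge a_0>0$. Consider a sequence of solutions of \eqref{app} with values in a fixed $\Sigma_M$, along which $\delta$, $\tau$ and $\e/\tau$ tend to zero. A subsequence of $(N^\tau,J^\tau,\Up^\tau)$ converges almost everywhere and in $L^2_{loc}(\RR\times(0,\infty))$ to a distributional solution $(N,J,\Up)$ of \eqref{DD}. The functions $N$ and $\Up$ are bounded, and $\Up+\int_{-\infty}^xb\,dx$ is Lipschitz in $x$.
\end{theorem}

\begin{remark}[Comparison of the statements]
Theorem \ref{T1} is \cite[Theorem 1]{Lu} with one correction, and with ``smooth'' read as ``classical'' because $b$ is only integrable. The limit $(u,m_x)\to(0,0)$ is asserted there for $\chi=1$ with no condition on $E_\pm$. This is false: for $a=E_-=1$ and $b=\rho_0=u_0=0$, the solution is
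\[
\rho=2\delta,\qquad E=1,\qquad u=\tau(1-e^{-t/\tau}).
\]
Part (ii) says exactly when the assertion holds.

The restrictions \eqref{range} are not printed in \cite[Theorem 2]{Lu}. The same example shows that $\delta$ and $\tau$ must be bounded. The proof there takes $\tau<1$ and $\e$ small compared with $\delta$, and it mollifies the coefficients. We too need $\e$ small, but the threshold is independent of $\delta$, and also of $\tau$ if $a'$ is bounded. We keep the given coefficients and drop the hypotheses $b\ge0$ and $\int b<E_-$.

In Theorem \ref{T3}, the condition $\e=o(\tau)$ removes the diffusion $(\e/\tau)N^\tau_{xx}$ from the mass equation. It is not printed in \cite[Theorem 3]{Lu}, but is weaker than the condition $\e=o(\tau\sqrt{P'(2\delta)})$ imposed at (4.27) in its proof. We need no assumption on the initial energy. We do not claim that $J$ is bounded, and by \eqref{DD} the field $\Up$ itself is Lipschitz in $x$ exactly when $b$ is bounded.
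\end{remark}

\begin{remark}[Comparison of the proofs]
The argument is simpler in three ways.

First, we estimate the single function $R+|u|$, for which the damping always has a favourable sign. This replaces the coupled systems of differential inequalities in \cite{Lu}. In Theorem \ref{T2} it also removes the separate cases $\gamma=1$, $1<\gamma<3$ and $\gamma\ge3$.

Second, the flux perturbation enters each entropy balance as the $x$-derivative of a uniformly small function. The $H^{-1}$ compactness, which \cite{Lu} takes from \cite{Lu07}, then has one short proof for all $\gamma\ge1$ and all rates of $\e,\delta\to0$. A different regularization was recently proposed in \cite{Ch} in order to avoid such perturbation terms; no change of scheme is needed here.

Third, the primitive $V$ is compact by the Arzel\`a--Ascoli theorem and can be used as a test function. This replaces the three explicit applications of the div-curl lemma in \cite{Lu}.

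We use no lemma of \cite{Lu} or \cite{Lu07}. Like \cite{Lu}, we quote the local theory of semilinear heat equations, Murat's lemma and the compactness theorem for \eqref{Euler}. Each is stated where it is used.
\end{remark}

\begin{remark}[Sources of ideas]
The approximation \eqref{app}, the fact that it has the same Riemann invariants and entropies as \eqref{Euler}, and the shift of $u$ by $\tau E/a$ are due to Lu \cite{Lu07,Lu}. Lemma \ref{MP} is a form of the invariant region argument of \cite{CCS}. Regions depending on $x$ appear in \cite{Ts,HLYY}. The use of the mass equation to estimate $\e\rho_x$ goes back to \cite{Di,LPS}. In Section 4, the energy and monotonicity arguments follow \cite{MM,MN2}, testing with a primitive of the density is a familiar device (see for instance \cite{HLYY}), and the final convexity argument is in the manner of \cite{AL}.
\end{remark}

\section{Proof of Theorem 1}

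All pointwise estimates will come from the following lemma.

\begin{lemma}\label{MP}
Let $w_1,\dots,w_k$ be bounded and continuous on $\RR\times[0,T]$ and of class $C^{2,1}$ for $t>0$. Let $Z=\max_iw_i$ and $L_i=\partial_t+\beta_i\partial_x-\e\partial_x^2$ with $|\beta_i|\le B$. Suppose that $Z\le M$ at $t=0$, and that $L_iw_i\le0$ wherever $w_i=Z>M$. Then $Z\le M$.
\end{lemma}

\begin{proof}
The function $\psi=\sqrt{1+x^2}+(B+\e+1)t$ satisfies $L_i\psi\ge1$. If $Z>M$ somewhere, then for small $\kappa>0$ the function $Z-\kappa\psi$ attains a maximum greater than $M$, necessarily at a positive time. Choose $i$ with $w_i=Z$ at that point. Then $w_i-\kappa\psi$ is also maximal there, so $L_iw_i\ge\kappa L_i\psi>0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem 1(i).}
Let $X=(L^1\cap C_b)(\RR)\times C_b(\RR)$ and $X^1=\{U\in X:U_x\in X\}$. For $U=(n,m)$, problem \eqref{app} has the form $U_t=\e U_{xx}+F(U)$. The map $F$ sends $\{U\in X^1:\inf n>-\delta\}$ into $X$ and is Lipschitz on bounded sets. The initial value lies in $X$ together with its derivatives. By the local theory of semilinear heat equations \cite[Section 7.1]{Lun}, there is a unique maximal solution
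\[
U\in C([0,T^*);X^1),\qquad U_t,\,U_{xx}\in C((0,T^*);X).
\]
It is obtained by iterating Duhamel's formula, on time steps controlled by an upper bound for $\|U\|_{X^1}$ and a positive lower bound for $n+\delta$.

With $y=\rho_x/\rho$, the equations read
\begin{equation}\label{prim}
\begin{aligned}
\rho_t+u\rho_x+nu_x&=\e\rho_{xx},\\
u_t+uu_x+n(R')^2\rho_x&=\e u_{xx}+2\e yu_x+S.
\end{aligned}
\end{equation}
Fix $T<T^*$ and let $B=\sup_{t\le T}\|u_x\|_\infty$. The function $w=-e^{-Bt}n$ satisfies $w_t+uw_x-\e w_{xx}=-(B+u_x)w$, so Lemma \ref{MP} with $M=0$ gives $n\ge0$. Since $\e n_x-nu\in W^{1,1}(\RR)$, integration of the mass equation shows that $\int n\,dx$ is constant and that
\begin{equation}\label{V}
V_t+uV_x=\e V_{xx},\qquad0\le V\le\|\rho_0\|_1.
\end{equation}
This proves \eqref{mass}. It also gives $0\le\chi\le1$.

Put $\sigma=\rho R'=\sqrt{P'}$, $c=n\sigma/\rho$ and $L_\pm=\partial_t+(u\pm c-2\e y)\partial_x-\e\partial_x^2$. By \eqref{prim},
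\begin{equation}\label{L}
L_\pm R=-cu_x\pm\frac n\rho\sigma^2y-\e(\sigma+\rho\sigma')y^2,\qquad
L_\pm u=\pm cu_x-\frac n\rho P'y+S.
\end{equation}
As $\sigma'\ge0$, it follows that $L_\pm(R\pm u)\le\pm S$. For the larger of the two invariants we have $\pm u=|u|$, and hence
\begin{equation}\label{active}
L_\pm(R\pm u)\le\chi\,(E_*-a|u|/\tau)\qquad\mbox{wherever }\pm u=|u|.
\end{equation}
Lemma \ref{MP}, applied to $R\pm u-E_*t$, proves \eqref{bound}.

Suppose that $T^*<\infty$. Then \eqref{mass} and \eqref{bound} give $\|F(U)\|_X\le C(1+\|U\|_{X^1})$, with $C$ depending on the fixed parameters. By Duhamel's formula,
\[
\|U(t)\|_{X^1}\le C+C\int_0^t(t-t')^{-1/2}\|U(t')\|_{X^1}\,dt'.
\]
The singular Gronwall inequality bounds $\|U\|_{X^1}$ on $[0,T^*)$, which contradicts maximality. Thus $T^*=\infty$.\qed

\medskip
\noindent{\bf Proof of Theorem 1(ii).}
Both $n$ and $n_x$ belong to $W^{1,1}(\RR)$, so they vanish at infinity. Consider the closed set of those $U\in X^1$ for which $U,U_x$ vanish at infinity and $\int n\,dx=\|\rho_0\|_1$. It contains the initial value. If $\chi=n/\rho$ or $E_\pm=0$, then for $U$ in this set $F(U)$ vanishes at infinity and its first component has integral zero. The Duhamel iterates therefore remain in the set, and so does the solution.

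Conversely, let $\chi=1$ and suppose that $u\to0$ at infinity for each $t$. Test the momentum equation with $\phi(x\mp k,t)$, where $\phi\in C_c^\infty(\RR\times(0,\infty))$, and let $k\to\infty$. Dominated convergence leaves $2\delta E_\pm\iint\phi=0$, so $E_\pm=0$.\qed

\medskip
For part (iii), fix $\tau$ and $T$ and let $\e,\delta\to0$. On $\Omega=\RR\times(0,T)$ the solutions take values in one set $\Sigma_M$.

The entropy equation says that the form $(R')^2\eta_u\,d\rho+\eta_\rho\,du$ is closed. Write it as $dr$. The entropy flux of \eqref{Euler} is then determined by $dq=u\,d\eta+\rho\,dr$. When we multiply \eqref{prim} by $(\eta_\rho,\eta_u)$, the left side becomes $\eta_t+u\eta_x+nr_x$. We obtain the exact identity
\begin{equation}\label{ent}
\eta_t+(q-2\delta r)_x=\e\eta_{xx}-\e D_\eta+\eta_uS,
\end{equation}
where
\[
D_\eta=\eta_{\rho\rho}\rho_x^2+2(\eta_{\rho u}-\eta_u/\rho)\rho_xu_x+\eta_{uu}u_x^2
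\]
is the Hessian of $\eta$ in the variables $(\rho,m)$, evaluated on $(\rho_x,m_x)$.

Let $\eta$ be weak. Integrating $dq$ and $dr$ first along $u=0$ and then at constant $\rho$, we get from \eqref{weak}
\begin{equation}\label{qr}
|q|\le C(1+u^2)\sqrt\rho,\qquad|r|\le C(1+|u|)/\sqrt\rho\qquad\mbox{on }\Sigma_M.
\end{equation}
By \eqref{Sigma}, the functions $\eta$, $q$, $\eta_u$, $u\eta_u$ are bounded on $\Sigma_M$ and extend continuously by zero to vacuum. Since $\rho\ge2\delta$, we also have $\delta r\to0$ uniformly.

The basic example is the mechanical energy
\begin{equation}\label{energy}
\eta^*=\frac{\rho u^2}2+H(\rho),\qquad H(\rho)=\rho\int_1^\rho\frac{P(z)}{z^2}\,dz.
\end{equation}
Here $H''=P'/\rho$ and $|H'|\le C(1+|\ln\rho|)$ on $\Sigma_M$. So $\eta^*$ is weak, and
\[
q^*=\rho u\Big(\frac{u^2}2+H'\Big),\qquad r^*=u\Big(\frac{u^2}6+H'\Big),\qquad D_{\eta^*}=\rho(P'y^2+u_x^2).
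\]

\begin{lemma}\label{H}
For every convex weak entropy, $\eta_t+q_x$ is relatively compact in $H^{-1}_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\Omega)$. Testing \eqref{ent} with $\phi$ shows that $\e D_\eta\ge0$ is bounded in $L^1_{loc}$. In particular, the choice $\eta=\eta^*$ gives $\e\iint\phi\rho u_x^2\le C$.

Next put $f=n-2\delta\ln(\rho/2\delta)$, so that $0\le f\le\rho$ and $f_x=ny$. Multiplying the mass equation by $\ln\rho$ gives
\[
(\partial_t-\e\partial_x^2)(\rho\ln\rho-\rho)+(nu\ln\rho-uf)_x+fu_x=-\e\rho y^2.
\]
Both $\rho\ln\rho-\rho$ and $nu\ln\rho-uf$ are bounded. Testing with $\e\phi$, we find
\[
\e^2\iint\phi\rho y^2\le C\e+\e\iint\phi\rho|u_x|\le C\sqrt\e.
\]
By \eqref{weak}, $\eta_x^2\le C\rho(y^2+u_x^2)$. Hence $\e\eta_x\to0$ in $L^2_{loc}$.

Now write \eqref{ent} as
\[
\eta_t+q_x=(2\delta r+\e\eta_x)_x+(\eta_uS-\e D_\eta).
\]
The left side is bounded in $W^{-1,\infty}$. The first term on the right is compact in $H^{-1}_{loc}$, since it tends to zero, and the second is bounded in $L^1_{loc}$. Murat's lemma \cite{Mu} states that a sequence with these three properties is relatively compact in $H^{-1}_{loc}$.
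\end{proof}

For $P=\rho^\gamma/\gamma$ and $\theta=(\gamma-1)/2$, the standard weak entropies are
\begin{equation}\label{families}
\begin{aligned}
\eta^\psi&=\rho\int_{-1}^1\psi\Big(u+\frac{z\rho^\theta}\theta\Big)(1-z^2)^{\frac{1-\theta}{2\theta}}\,dz,&&\psi\in C^2(\RR),&&\mbox{if }\gamma>1,\\
\eta^\xi&=\exp\frac{\ln\rho+\xi u}{1-\xi^2},&&|\xi|<1,&&\mbox{if }\gamma=1.
\end{aligned}
\end{equation}
The entropy $\eta^\psi$ is convex when $\psi$ is convex \cite{LPT}, and $\eta^\xi$ is convex \cite{HW}. Both satisfy \eqref{weak}, since on $\Sigma_M$ its left side is $O(\rho)$ for $\eta^\psi$ and $O(\rho^{1/(1+|\xi|)})$ for $\eta^\xi$.

The following compactness theorem is due to \cite{Di,DCL,LPT,LPS} for $\gamma>1$ and to \cite{HW} for $\gamma=1$. See also \cite[Section 2]{CHW}.

\begin{thmA}
Let $P=\rho^\gamma/\gamma$, $\gamma\ge1$, and let $(\rho^k,u^k)$ be measurable functions on $\Omega$ with values in a fixed $\Sigma_M$. Suppose that $\eta(\rho^k,u^k)_t+q(\rho^k,u^k)_x$ is relatively compact in $H^{-1}_{loc}(\Omega)$ for each entropy in \eqref{families}. Then a subsequence of $(\rho^k,\rho^ku^k)$ converges almost everywhere.
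\end{thmA}

\noindent{\bf Proof of Theorem 1(iii).}
Every $\psi\in C^2$ is a difference of two convex $C^2$ functions. Thus Lemma \ref{H} verifies the hypothesis of Theorem A. A diagonal subsequence of $(\rho,m)$ converges almost everywhere on $\RR\times(0,\infty)$.

The functions $V$ are bounded and uniformly Lipschitz in $x$, so $|V-V*G^\ell|\le C\ell$. For fixed $\ell$, equation \eqref{V} shows that
\begin{equation}\label{equi}
(V*G^\ell)_t=\e V*(G^\ell)''-(nu)*G^\ell
\end{equation}
is bounded in $L^2(0,T)$, locally uniformly in $x$. Hence the functions $V$ are locally equicontinuous on $\RR\times[0,T]$. Along a further subsequence, $V$ and $E$ converge locally uniformly.

By \eqref{Sigma}, the flux errors $2\delta u$, $\delta u^2$ and $P-P_1$ are $O(\delta(1+\ln^2\delta))$, and so is $(1-\chi)\rho(E-au/\tau)$. Dominated convergence gives the weak form of \eqref{EP} with its initial data. For a convex weak entropy, drop $-\e D_\eta$ from \eqref{ent}. The term $(1-\chi)\eta_u(E-au/\tau)$ obeys the same bound as $\delta r$, so the limit satisfies \eqref{ineq}.

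It remains to check \eqref{field}. The limit functions satisfy $V_t=-m$, $V_x=\rho$ and $V(x,0)=\int_{-\infty}^x\rho_0\,dx$. Also $\int m^2dx\le C\int\rho\,dx\le C$ for $t\le T$. Therefore $V(\cdot,t)-V(\cdot,0)\in L^2(\RR)$. These two functions are bounded and monotone, so they have the same limit at $-\infty$, namely zero.\qed

\section{Proof of Theorem 2}

It suffices to find a uniform bound $\rho\le\rho_2$. Indeed, put $A_*=E_*/a_0$. Wherever $R+|u|>R(\rho_2)+A_*$ we then have $|u|>A_*$, so the right side of \eqref{active} is nonpositive. Lemma \ref{MP} gives
\[
R+|u|\le\max\{M_0,\,R(\rho_2)+A_*\}.
\]
To bound the density, we apply the same lemma to
\[
w_\pm=R(\rho)+\mu\ln\rho\pm v,\qquad v=u-\tau A,\qquad\mu=\sqrt{\e\tau},
\]
where $A$ is a smoothed version of $E/a=gV+h$. The logarithm makes the estimate independent of $\delta$. We take $\e_0\le1$, so that $\mu\le\sqrt{\e_0}\le1$. Constants $C$ below are independent of $\e_0,\e,\delta,\tau$ and $t$.

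\medskip
\noindent{\bf The function $A$.}
For $f=g$ or $f=h$, the constants $\inf f$ and $\sup f$ are a subsolution and a supersolution of
\[
\mu^2\tilde f''=a(\tilde f-f).
\]
Let $\tilde f\in C^2(\RR)$ be a solution between them. Interpolation between the bounds for $\tilde f$ and $\tilde f''$ gives $\mu|\tilde f'|\le C$. In the variable $z=\int_0^xa\,dx$, the bounded function $p=\tilde f'(x)$ solves $p-\mu^2ap_{zz}=f'(x)$. The maximum principle for this equation gives $0\le\tilde f'\le\operatorname{ess\,sup}f'$.

Let $\sigma_1=\sqrt{P'(1)}$, and fix $\tau_0\in(0,1]$ with $\tau_0A_*\le\sigma_1/4$. If $\tau\le\tau_0$, use the functions $\tilde g,\tilde h$ just defined. If $\tau>\tau_0$, take instead $\tilde g=1/a_1$ and $\tilde h=0$. Set
\[
A=\tilde gV+\tilde h,\qquad K=\tilde g'V+\tilde h',\qquad
d=\frac{E-aA+\mu^2(\tilde g''V+\tilde h'')}\tau.
\]
In the first case $d=0$, and in the second $K=0$. In both cases
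\begin{equation}\label{A}
\begin{gathered}
1/a_1\le\tilde g\le1/a_0,\qquad|A|\le A_*,\qquad|d|\le C,\\
0\le\mu K\le C,\qquad\tau|A|K\le\sigma_1K/4,\qquad0\le\e\tilde g'\le C\sqrt{\e_0}.
\end{gathered}
\end{equation}
The last inequality follows from \eqref{range}, since $\e\tilde g'\le C\min\{\sqrt{\e/\tau},\,\e\sup|a'|\}$.

\medskip
\noindent{\bf The differential inequality.}
The derivation of \eqref{L} used only $\sigma=\rho R'$ and $c=n\sigma/\rho$. It therefore remains valid with $R+\mu\ln\rho$ in place of $R$, if we now take $\sigma=\sqrt{P'}+\mu$ and define $c$ and $L_\pm$ accordingly. We have $A_x=K+\tilde gn\ge0$ and, by \eqref{V},
\[
L_\pm A=uK+(\pm c-2\e y)A_x-2\e\tilde g'n-\e(\tilde g''V+\tilde h'').
\]
Combining this with \eqref{L}, we get
\begin{equation}\label{Lw}
\frac1\tau L_\pm w_\pm=\mp\frac{av}{\tau^2}\mp uK-cA_x\pm d\pm2\e\tilde g'n+\frac Q\tau,
\end{equation}
where
\[
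Q=\pm\Big(\frac n\rho(\sigma^2-P')+2\mu^2A_x\Big)y-\e(\sigma+\rho\sigma')y^2.
\]
Since $0\le\sigma^2-P'\le2\mu\sigma$, $\sigma'\ge0$ and $\sigma\ge\mu$, maximizing over $y$ gives
\[
\frac Q\tau\le\frac{2\mu(\sigma+\mu A_x)|y|-\e\sigma y^2}\tau
\le\frac{(\sigma+\mu K+\mu\tilde gn)^2}\sigma
\le3\sigma+CK\frac\mu\sigma+C\mu n^2.
\]
Let $Z=\max w_\pm=R+\mu\ln\rho+|v|$. Where $w_\pm=Z$ we have $\pm v=|v|$ and $\pm u\ge|v|-\tau|A|$. At such points, \eqref{A} and \eqref{Lw} yield
\begin{equation}\label{key}
\begin{aligned}
-\frac1\tau L_\pm w_\pm\ge{}&K\Big[|v|+c-\frac{\sigma_1}4-C_1\frac\mu\sigma\Big]\\
&+\Big[a_0|v|+\frac{cn}{a_1}-3\sigma-C_1-C_1\sqrt{\e_0}\,(n+n^2)\Big]
\end{aligned}
\end{equation}
with a fixed constant $C_1$.

\medskip
\noindent{\bf Choice of constants.}
If $Z$ is large, then either $\rho$ or $|v|$ is large. We show that either alternative makes both brackets nonnegative.

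For $\rho\ge4$ we have $n\ge\rho/2$, hence $c\ge\sigma/2\ge\sigma_1/2$ and $cn\ge\rho\sigma/4$. First fix $\rho_1\ge4$ with $\sigma_1(\rho_1/(4a_1)-3)\ge C_1+1$. Then
\[
c\ge\sigma_1/2,\qquad cn/a_1-3\sigma\ge C_1+1\qquad\mbox{if }\rho\ge\rho_1.
\]
For $\rho\le\rho_1$ we have $|v|\ge Z-R(\rho_1)-\ln\rho_1$ and $\sigma\le\sqrt{P'(\rho_1)}+1$. So we can next fix $M_1>0$, independent of the parameters, such that $Z\le M_1$ at $t=0$ and
\[
|v|\ge\sigma_1/4+C_1,\qquad a_0|v|-3\sigma\ge C_1+1\qquad\mbox{if }\rho\le\rho_1,\ Z>M_1.
\]
Define $\rho_2>1$ by $R(\rho_2)=M_1+1$, so that $Z\le M_1+1$ implies $\rho\le\rho_2$. Finally choose $\e_0$ with
\[
C_1\sqrt{\e_0}\,(\rho_2+\rho_2^2)\le1,\qquad C_1\sqrt{\e_0}\le\sigma_1^2/4.
\]
Both brackets in \eqref{key} are now nonnegative wherever $M_1<Z\le M_1+1$. By Lemma \ref{MP}, $Z\le M_1$ on every strip $\RR\times[0,T]$ on which $Z\le M_1+1$. Since $\sup_xZ$ is continuous in $t$, it follows that $Z\le M_1$ for all time. Hence $\rho\le\rho_2$.\qed

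\section{Proof of Theorem 3}

In this section $\rho,u,n,V,E$ are regarded as functions of $(x,s)$, so that $\rho=N^\tau$ and $E=\Up^\tau$. Put
\[
\nu=\e/\tau,\qquad W^\tau=\sqrt\rho\,u/\tau,\qquad j=nu/\tau,\qquad\Pi=(\rho-\delta)u^2+P_1(\rho).
\]
Then $J^\tau=\sqrt\rho\,W^\tau$, and the equations become
\begin{equation}\label{scaled}
V_s+j=\nu\rho_x,\qquad\tau^2(J^\tau_s-\nu J^\tau_{xx})+\Pi_x=\rho E-aJ^\tau.
\end{equation}

\medskip
\noindent{\bf Energy estimate.}
For the entropy \eqref{energy}, identity \eqref{ent} gives
\begin{equation}\label{en}
\eta^*_s+(\Lambda W^\tau)_x+a(W^\tau)^2+\nu\rho u_x^2\le\nu\eta^*_{xx}+J^\tau E,
\end{equation}
where $\Lambda=\rho^{-1/2}\big((\rho/2-\delta/3)u^2+nH'(\rho)\big)$. Both $\eta^*$ and $\Lambda$ are bounded, by \eqref{Sigma}. Multiply by $\zeta(x)^2$, with $\zeta\in C_c^\infty(\RR)$, and integrate over $\RR\times(0,T)$:
\begin{equation}\label{diss}
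\iint\zeta^2\big(a_0(W^\tau)^2+\nu\rho u_x^2\big)\le C+C\|\zeta W^\tau\|_{L^2}.
\end{equation}
The left side is therefore bounded. Consequently $|J^\tau-j|\le\sqrt{2\delta}\,|W^\tau|\to0$ in $L^2_{loc}$, while $\rho u^2=\tau^2(W^\tau)^2$ and $\Pi-P(\rho)$ tend to zero in $L^1_{loc}$.

The argument at \eqref{equi} needs only a local $L^2$ bound on $j$. So, along a subsequence, $V\to\overline V$ and $E\to\Up$ locally uniformly, and
\[
(\rho,\,P(\rho),\,J^\tau,\,W^\tau)\rightharpoonup(N,\,\overline P,\,J,\,W)\qquad\mbox{in }L^2_{loc}.
\]
Passing to the limit in \eqref{scaled}, we obtain
\begin{equation}\label{lim}
\overline V_x=N,\quad\overline V_s=-J,\quad\overline P_x=N\Up-aJ,\quad\Up=E_-+\overline V-\int_{-\infty}^xb\,dx.
\end{equation}

\medskip
\noindent{\bf Convergence of the density.}
Let $0\le\phi\in C_c^\infty(\RR\times(0,\infty))$, and test the second equation of \eqref{scaled} with $\phi V$. Since $V_s+\nu V_{xx}=2\nu\rho_x-j$, the terms with the factor $\tau^2$ contribute
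\[
O(\tau^2)-2\tau^2\nu\iint\phi J^\tau\rho_x=O(\tau^2)+\tau\nu\iint\rho^2(\phi u)_x.
\]
This tends to zero by \eqref{diss}. Hence
\[
\iint P(\rho)(\phi V)_x+(\rho E-aJ^\tau)\phi V\to0.
\]
Compare this with the equation for $\overline P$ in \eqref{lim}, tested with $\phi\overline V$. We find $\iint\phi P(\rho)\rho\to\iint\phi\overline PN$, and therefore
\[
\iint\phi\,(P(\rho)-P(N))(\rho-N)\to0.
\]
As $P$ is strictly increasing, $\rho\to N$ almost everywhere along a subsequence, and $\overline P=P(N)$. Now \eqref{lim} gives \eqref{DD} and the stated properties of $N$ and $\Up$. We also have $J=\sqrt N\,W$.

\medskip
\noindent{\bf Convergence of the current.}
By \eqref{Sigma}, $\sqrt\rho\,u^2\le C(\rho u^2)^{1/4}$. Thus $\Lambda\to\sqrt N\,H'(N)$ in $L^2_{loc}$, where the limit is zero at vacuum. Also $\eta^*\to H(N)$ in $L^1_{loc}$. It follows from \eqref{en} that
\begin{equation}\label{limsup}
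\limsup\iint\phi a(W^\tau)^2\le\iint H(N)\phi_s+H'(N)J\phi_x+\phi J\Up.
\end{equation}
To estimate the right side, let $H_k$, $0<k<1$, be the convex $C^1$ function that equals $H$ on $[k,\infty)$ and is affine on $[0,k]$. Then $H_k'(N)$ is a Lipschitz function of $P(N)$, and \eqref{DD} gives
\[
H_k'(N)_x=\mathbf 1_{\{N>k\}}(\Up-aJ/N)\in L^2_{loc}.
\]
By convexity and $N_s=-J_x$,
\[
H_k(N(x,s+\ell))-H_k(N(x,s))\ge-H_k'(N(x,s))\,\partial_x\int_s^{s+\ell}J(x,s')\,ds'.
\]
Multiply by $\phi/\ell$, integrate by parts in $x$ and let $\ell\downarrow0$. This gives
\[
\iint H_k(N)\phi_s+H_k'(N)J\phi_x+\mathbf 1_{\{N>k\}}\phi J\Up\le\iint\phi aW^2.
\]
Now let $k\downarrow0$. Since $H_k\to H$ uniformly, $|H_k'(N)J|\le C|W|$, and $J=0$ where $N=0$, the left side tends to the right side of \eqref{limsup}. Thus
\[
\limsup\iint\phi a(W^\tau)^2\le\iint\phi aW^2,
\]
so the weak convergence of $W^\tau$ is strong in $L^2_{loc}(\RR\times(0,\infty))$. Hence $J^\tau=\sqrt\rho\,W^\tau\to J$ in the same space, and almost everywhere along a subsequence.\qed

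\end{document}
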